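\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Trimmed strong laws in infinite ergodic theory]{Necessary and sufficient conditions for trimmed strong laws in infinite ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

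\begin{abstract}
Let $T$ be a conservative ergodic transformation preserving an infinite measure, and let $g\ge0$ be constant outside a set $E$ of finite measure and non-integrable on $E$. Bonanno and Schindler gave sufficient conditions for a strong law for the Birkhoff sums of $g$, after the sums are prolonged by the longest excursion from $E$ and their largest term is deleted. We give necessary and sufficient conditions, for any number of added excursions, any number of deleted terms and any norming sequence. We also weaken the mixing hypothesis: no rate of $\psi$-mixing is needed, and the induced map need not be $\psi$-mixing at all. With a slowly growing number of excursions and deleted terms, the law extends to all wandering rates which are regularly varying with index less than one. For the backward and the even-integer continued fractions we find the exact exponent of the error term.
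\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(X,\cB,\mu)$ be a $\sigma$-finite measure space and let $T:X\to X$ be conservative, ergodic and measure-preserving. We study the almost sure growth of the \emph{Birkhoff sums}
\[
S_Ng(x):=\sum_{n=1}^N g(T^{n-1}x)
\]
of an observable $g\ge0$. Birkhoff's theorem describes this growth when $\mu$ is finite and $g$ is integrable. When exactly one of the two assumptions fails, Aaronson's theorems \cite{Aa} rule out an almost sure asymptotic $S_Ng\sim d_N$, so the sums have to be modified.

For finite $\mu$ and non-integrable $g$ the classical modification is \emph{trimming}: one passes to the sum $S_N^sg$ from which the $s$ largest terms have been deleted. For independent variables we refer to Mori \cite{Mo1,Mo2} and Kesten and Maller \cite{KM} when $s$ is fixed, and to Haeusler and Mason \cite{HM} when $s$ grows with $N$. Diamond and Vaaler \cite{DV} treated the digits of the regular continued fraction. Aaronson and Nakada \cite{AN} extended Mori's law to $\psi$-mixing processes with $\sum\psi(n)/n<\infty$, and Haynes \cite{Ha} obtained error terms. Kesseb\"ohmer and Schindler \cite{KS} proved laws with growing $s$ under a spectral gap assumption. Recently Auer and Liu \cite{AL} proved trimmed laws for power singularities over exponentially mixing systems.

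For infinite $\mu$ and integrable $g$, Bonanno and Schindler \cite{BS1} obtained a strong law by \emph{adding} $m=m(N,x)$ summands, where $m$ is the length of the longest excursion from a set $E$ of measure one which has begun by time $N$. In \cite{BS2} they combined the two modifications. Let $\varphi$ be the return time to $E$ and $w_n(E)$ its wandering rate. Their main result \cite[Theorem 3.1]{BS2} assumes that the induced map has full branches and is $\psi$-mixing with $\sum\psi(n)/n<\infty$, and that $g$ is constant on each branch and equal to $c$ outside $E$. It states that if $w_n(E)$ is slowly varying and
\begin{equation}\label{eq:BShyp}
\sum_{n\ge1}\frac{n\,\mu(E\cap\{\varphi>n\})^2}{w_n(E)^2}<\infty,\qquad \mu(g>n)\sim\kappa\,\mu(E\cap\{\varphi>n\}),
\end{equation}
then
\begin{equation}\label{eq:BS}
\lim_{N\to\infty}\frac{S^1_{N+m}g-c\,m}{N}=c+\kappa\qquad\text{almost everywhere (a.e.).}
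\end{equation}
The proof uses the theorem of Aaronson and Nakada. The same theorem, with the same mixing hypothesis, is the basis of the recent work of Coates and Schindler \cite{CS} on empirical measures of intermittent maps. The introduction of \cite{BS1} asks whether $\psi$-mixing can be relaxed, and whether systems with other orders of infinity can be treated.

In this paper we improve on \eqref{eq:BS} in three ways. First, we define a prolongation by $r$ excursions and determine, for all $r$ and $s$, exactly when the prolonged and trimmed sums satisfy a strong law. For \eqref{eq:BS} itself, the first condition in \eqref{eq:BShyp} turns out to be necessary and the second does not. Secondly, we do this under a weaker mixing hypothesis, which includes non-Markov interval maps. This requires an extension of the theorem of Aaronson and Nakada. Thirdly, we show that the series condition can be dropped if $r=s$ grows faster than $\log\log N$. If the wandering rate is regularly varying with index $1-\gamma$, $0<\gamma\le1$, the limit is then $c+\kappa^{1/\gamma}$. The last two results give positive answers to the questions from \cite{BS1}.

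Section \ref{sec:setting} contains the definitions. The results are stated in Section \ref{sec:results}, with applications in Subsection \ref{subsec:appl}. The general theorems are proved in Section \ref{sec:proofs} and the applications in Section \ref{sec:proofs-ex}.

\section{The setting}\label{sec:setting}

From now on $\mu(X)=\infty$, and $E\in\cB$ is a fixed set with $\mu(E)=1$. We write $\PP$ for the restriction of $\mu$ to $E$ and $\EE$ for the corresponding expectation. For a.e.\ $x\in X$ put
\[
\varphi(x):=\min\{k\ge1: T^kx\in E\},\qquad T_E(x):=T^{\varphi(x)}x .
\]
On $E$ these are the \emph{first return time} and the \emph{induced map}. The map $T_E$ preserves $\PP$ and is ergodic, and $\EE\varphi=\infty$ by Kac's formula. For a function $Y\ge0$ let
\[
Y_k:=Y\circ T_E^{k-1},\qquad \Sigma_nY:=Y_1+\dots+Y_n,\qquad M_nY:=\max_{k\le n}Y_k,
\]
and let $\Sigma^r_nY$ be the sum $\Sigma_nY$ without its $r$ largest terms (zero if $n\le r$). We abbreviate $\tau_n:=\Sigma_n\varphi$ and $\tau_n^r:=\Sigma_n^r\varphi$. Thus the $k$-th excursion begins at time $\tau_{k-1}$ and has length $\varphi_k$.

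\begin{definition}\label{def:m}
Put $m_0(N,x):=0$. For $r\ge1$ let $m_r(N,x)$ be the sum of the $r$ largest of the lengths $\varphi_k(x)$ with
\[
\tau_{k-1}(x)\le N+m_{r-1}(N,x),
\]
or the sum of all of them if there are fewer than $r$. We usually write just $m_r$.
\end{definition}

For large $N$, $m_1$ is the quantity $m(N,E,x)$ of \cite{BS1,BS2}. The definition is recursive because one long excursion may push the beginning of the next one beyond time $N$.

For a measurable $Y:E\to[0,\infty)$ with $\EE Y=\infty$ we set
\[
L_Y(t):=\EE(Y\wedge t)=\int_0^t\PP(Y>v)\,dv,\qquad a_Y(t):=\frac t{L_Y(t)},\qquad \eps_Y(t):=\frac{t\,\PP(Y>t)}{L_Y(t)}\le1,
\]
and, following \cite{AN},
\[
J_p(Y):=\sum_{n\ge1}\frac{\eps_Y(n)^p}{n}.
\]
The function $a_Y$ is continuous and eventually strictly increasing to infinity, and $b_Y$ denotes its inverse. The \emph{wandering rate} is $w_n(E):=L_\varphi(n)$, and we put $\alpha:=a_\varphi$ and $\beta:=b_\varphi$. The series in \eqref{eq:BShyp} is $J_2(\varphi)$.

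We turn to the mixing hypothesis. Given a $\sigma$-algebra $\cA$ of measurable subsets of $E$, let $\cF_i^j$ be the $\sigma$-algebra on $E$ generated by $T_E^{-(k-1)}\cA$ for $i\le k\le j$.

\begin{definition}\label{def:mix}
The set $E$ \emph{induces cluster-free mixing} with respect to $\cA$ if $\varphi|_E$ is $\cA$-measurable and the following hold.
\begin{itemize}
\item[(M1)] There is $K\ge1$ such that for all finite $I\subset\N$ and all $B_k\in\cA$,
\[
\PP\Big(\bigcap_{k\in I}T_E^{-(k-1)}B_k\Big)\le K^{|I|}\prod_{k\in I}\PP(B_k).
\]
\item[(M2)] There are non-negative, non-increasing sequences $\psi$ and $\theta$ with $\psi(n)\to0$ and $\sum\theta(n)/n<\infty$ such that for all $j,n\in\N$, $A\in\cF_1^j$ and $B\in\cF_{j+n}^\infty$,
\[
|\PP(A\cap B)-\PP(A)\PP(B)|\le\psi(n)\PP(A)\PP(B)+\theta(n).
\]
\end{itemize}
\end{definition}

A $\psi$-mixing process with $\psi(1)<\infty$ satisfies both conditions, with $K=1+\psi(1)$ and $\theta=0$, however slowly $\psi(n)$ decays. In particular the hypothesis of \cite{BS2} implies ours, with $\cA$ generated by the branches of $T_E$. At the other extreme, (M2) with $\psi=0$ only asks for strong mixing in the sense of Rosenblatt, at a rate such as $(\log n)^{-2}$. Light trimming can fail when large values come in clusters \cite[Theorem 4]{Ha}, and (M1) serves to exclude this.

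We use the following conventions.
\begin{itemize}
\item $u_n\sim v_n$ means $u_n/v_n\to1$, and $u_n\asymp v_n$ means that $u_n/v_n$ eventually stays between two positive constants.
\item A positive function $L$ is \emph{regularly varying with index $\xi$} if $L(vt)/L(t)\to v^\xi$ as $t\to\infty$ for all $v>0$, and \emph{slowly varying} if $\xi=0$.
\item $C$ denotes a constant which may change from line to line.
\end{itemize}

\section{The main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $E$ induce cluster-free mixing with respect to $\cA$. Let $g:X\to[0,\infty)$ be $\cA$-measurable and non-integrable on $E$, and equal to a constant $c$ on $X\setminus E$. Let $r,s\ge0$ be integers.
\begin{itemize}
\item[(a)] There is a sequence of positive numbers $(d_N)$ with
\begin{equation}\label{eq:a}
\lim_{N\to\infty}\frac{S^s_{N+m_r}g-c\,(N+m_r)}{d_N}=1\quad\text{a.e.}
\end{equation}
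if and only if
\begin{equation}\label{eq:J}
J_{r+1}(\varphi)<\infty\quad\text{and}\quad J_{s+1}(g)<\infty .
\end{equation}
In this case $d_N\sim b_g(\alpha(N))$.
\item[(b)] Let $\kappa\in(0,\infty)$. Then
\begin{equation}\label{eq:b}
\lim_{N\to\infty}\frac{S^s_{N+m_r}g-c\,m_r}{N}=c+\kappa\quad\text{a.e.}
\end{equation}
if and only if \eqref{eq:J} holds and $L_g(n)\sim\kappa\,w_n(E)$.
\item[(c)] Suppose that $c>0$ and that \eqref{eq:b} holds with $r=s=1$. Then
\begin{equation}\label{eq:c}
\lim_{N\to\infty}\frac1N\Big(S_{N+m_1}g-\max\Big\{\max_{1\le k\le N+m_1}g\circ T^{k-1},\ c\,m_1\Big\}\Big)=c+\kappa\quad\text{a.e.}
\end{equation}
if and only if
\begin{equation}\label{eq:joint}
\sum_{n\ge1}\frac{\PP(g>n,\ \varphi>n)}{w_n(E)}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

Both limits in \cite[Theorem 3.1]{BS2} are special cases with $r=s=1$. Indeed, the tail condition in \eqref{eq:BShyp} gives $L_g(n)\sim\kappa w_n(E)$ and $\eps_g(n)\sim\eps_\varphi(n)$. For \eqref{eq:c} it is assumed in \cite{BS2} that $\PP(g>n,\varphi>k)\asymp\PP(g>n)\PP(\varphi>k)$. The terms of \eqref{eq:joint} are then $O(w_n(E)/n^2)$, which is summable because $w_n(E)$ is slowly varying. For $c=0$, \eqref{eq:c} is the same as \eqref{eq:b} with $r=s=1$. Finally, $J_1(Y)=\infty$ whenever $\EE Y=\infty$, so neither of the two modifications can be omitted.

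\begin{remark}
All values of $r$ and $s$ are needed. Take a tower over a Bernoulli shift with
\[
\PP(\varphi>n)\sim n^{-1}(\log n)^{\xi-1}\exp((\log n)^\xi),\qquad 0<\xi<1,
\]
and let $\PP(g>n)\sim\kappa\PP(\varphi>n)$. Then $\eps_\varphi(n)\sim\xi(\log n)^{\xi-1}$, so \eqref{eq:b} holds exactly when $\min\{r,s\}>\xi/(1-\xi)$. Condition \eqref{eq:BShyp} covers only $\xi<1/2$.
\end{remark}

\subsection{Statements for other orders of infinity}

Condition \eqref{eq:J} forces $w_n(E)$ to be slowly varying (see Proposition \ref{prop:slln}). Hence no fixed $r$ works when $\PP(\varphi>n)\asymp n^{-\gamma}$ with $\gamma<1$, as happens for Pomeau--Manneville maps. The next theorem applies to these maps, and also to slowly varying wandering rates for which every $J_p(\varphi)$ diverges.

\begin{theorem}\label{thm:inter}
Let $E$ and $g$ be as in Theorem \ref{thm:main}. Assume that $w_n(E)$ is regularly varying with index $1-\gamma$, where $0<\gamma\le1$, and that $L_g(n)\sim\kappa\,w_n(E)$ with $\kappa\in(0,\infty)$. Let $(r_N)$ be a non-decreasing sequence of positive integers with $r_N/\log\log N\to\infty$ and $r_N/N\to0$, and write $m=m_{r_N}(N,x)$. Then
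\begin{equation}\label{eq:inter}
\lim_{N\to\infty}\frac{S^{r_N}_{N+m}g-c\,m}{N}=c+\kappa^{1/\gamma}\quad\text{a.e.}
\end{equation}
Moreover, for every $f\in L^1(X,\mu)$, with the convention $0^0=1$,
\begin{equation}\label{eq:interL1}
\lim_{N\to\infty}\frac{L_\varphi(N/r_N)}{N}\,S_{N+m}f=\frac1{\gamma^\gamma(1-\gamma)^{1-\gamma}}\int_Xf\,d\mu\quad\text{a.e.}
\end{equation}
\end{theorem}

The growth condition on $r_N$ is the one known from intermediate trimming in finite measure \cite{HM,KS}. We do not claim that it is necessary here.

\subsection{Applications to continued fractions and interval maps}\label{subsec:appl}

\begin{example}[Backward and even-integer continued fractions]
The digits of the backward continued fraction of $x\in(0,1)$ are the numbers $g(T^{j-1}x)$, where
\[
T(x)=\frac1{1-x}\bmod 1,\qquad g(x)=\Big\lfloor\frac1{1-x}\Big\rfloor+1,\qquad d\mu=\frac{dx}{x\log2},\qquad E=[\tfrac12,1).
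\]
The partial quotients of the even-integer continued fraction are obtained in the same way from
\[
g(x)=2\Big\lfloor\frac1{2x}+\frac12\Big\rfloor,\qquad T(x)=\Big|\frac1x-g(x)\Big|,\qquad d\mu=\frac{2\,dx}{(1-x^2)\log3},\qquad E=(0,\tfrac12].
\]
In both cases $c=2$, and $r=s=1$ suffices for a strong law. Larger values improve the speed of convergence, and the exponent can be found exactly.

\begin{theorem}\label{thm:cf}
Let $r\ge1$. Put $\kappa=1$ for the backward and $\kappa=2$ for the even-integer algorithm, and let
\[
\Delta_N:=\frac{S^r_{N+m_r}g-2m_r}{N}-(2+\kappa).
\]
For a.e.\ $x$ and every $\delta>0$,
\[
\Delta_N=O\big((\log N)^{-\frac r{r+1}+\delta}\big)\qquad\text{and}\qquad\limsup_{N\to\infty}\,(\log N)^{\frac r{r+1}}|\Delta_N|>0 .
\]
\end{theorem}

\begin{remark}
For the even-integer algorithm the limit is thus $4$. The value $3$ stated in the arXiv version of \cite[Theorem 3.10]{BS2} comes from taking $\kappa=1$. The tails in \eqref{eq:ecf} show that $\kappa=2$.
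\end{remark}

The next statement shows that the tail condition in \eqref{eq:BShyp} is not necessary.

\begin{proposition}\label{prop:digits}
Consider the backward algorithm. Let $\cD\subset\{3,4,\dots\}$ satisfy $\sum_{d\in\cD}1/d=\infty$, let $g_{\cD}:=g\,\one_{\{g\in\cD\}}$, and let $\kappa>0$. Then $N^{-1}S^1_{N+m_1}g_{\cD}\to\kappa$ a.e.\ if and only if $\cD$ has logarithmic density $\kappa$.
\end{proposition}

For instance, summing only the digits whose decimal expansion begins with $1$ gives the limit $\log_{10}2$, although $\PP(g_{\cD}>n)/\PP(\varphi>n)$ does not converge.
\end{example}

\begin{example}[Non-Markov interval maps]
Induced maps of the following kind arise from interval maps with indifferent fixed points, see \cite[Section 3.1]{BS1}.

\begin{proposition}\label{prop:afu}
Let $E$ be a bounded interval with a countable partition $\cP$ into intervals, on each of which $\varphi$ is constant and $T_E$ is $C^2$ and monotone. Assume that $\inf|T_E'|>1$, that $T_E''/(T_E')^2$ is bounded, and that $\{T_EP:P\in\cP\}$ is finite. Assume also that $T_E$ is mixing for $\PP$, and that $\PP$ has a density of bounded variation which is bounded away from zero. Then $E$ induces cluster-free mixing with respect to the $\sigma$-algebra generated by $\cP$.
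\end{proposition}

By \cite{AN2}, such a map is $\psi$-mixing only if the images of the cylinders of all orders have measure bounded away from zero, a property which fails generically already among $\beta$-transformations. This property is assumed in \cite[Section 3.1]{BS1}, and \cite{BS2} requires full branches. Theorems \ref{thm:main} and \ref{thm:inter} need neither.
\end{example}

\section{Proofs of the general results}\label{sec:proofs}

We begin by relating the prolonged sums to trimmed sums of the induced map. For $N\ge1$ put
\[
\nu=\nu_r(N,x):=\min\{n:\tau^r_n(x)\ge N\}.
\]

\begin{lemma}\label{lem:dual}
For all $N\ge1$ and $n,r\ge0$ we have $\tau_n<N+m_r$ if and only if $\tau^r_n<N$. Moreover,
\begin{equation}\label{eq:reduce}
\big|S^s_{N+m_r}g-c\,(N+m_r)-\Sigma^s_\nu g\big|\le c\,(\nu+s),
\end{equation}
and for $r=1$ we have $M_{\nu-1}\varphi\le m_1\le M_\nu\varphi$.
\end{lemma}

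\begin{proof}
By induction, $m_i$ is non-decreasing in $i$. Suppose that $\tau_n^r<N$, and let $k_1<\dots<k_j$, $j=\min\{n,r\}$, be the deleted indices. We claim that $m_i\ge\varphi_{k_1}+\dots+\varphi_{k_i}$ for $i\le j$. If this holds for $i-1$, then
\[
\tau_{k_i-1}\le\tau_n^r+\varphi_{k_1}+\dots+\varphi_{k_{i-1}}\le N+m_{i-1}.
\]
So $k_1,\dots,k_i$ are all admitted in the definition of $m_i$, and the claim holds for $i$. Consequently $\tau_n<N+m_j\le N+m_r$.

Suppose now that $\tau_n^r\ge N$. Then $n>r$, and $\tau^i_n>N$ for $i<r$. We claim that $m_i\le\tau_n-\tau_n^i$ for $i\le r$. If this holds for $i-1$, then $N+m_{i-1}<\tau_n$. So only indices $k\le n$ are admitted in the definition of $m_i$, and the claim holds for $i$. Consequently $N+m_r\le\tau_n$.

The two claims, with $n=\nu-1$ and $n=\nu$ respectively, give the bounds on $m_1$. By the equivalence, the terms of $S_{N+m_r}g$ are $g_1,\dots,g_\nu$ and $N+m_r-\nu$ copies of $c$. These copies change the sum of the $s$ largest terms by at most $cs$, which gives \eqref{eq:reduce}.
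\end{proof}

Since $\tau^r_n$ is strictly increasing for $n\ge r$, we also have
\begin{equation}\label{eq:step}
\nu_r(\tau_n^r)=n,\qquad \nu_r(\tau_n^r+1)=n+1\qquad(n>r).
\end{equation}
Let $Y\ge0$ with $\EE Y=\infty$. The ergodic theorem, applied to the truncations of $Y$, shows that for a.e.\ $x\in X$
\begin{equation}\label{eq:shift}
\frac{\Sigma^r_nY(x)}n\to\infty,\qquad\text{and}\qquad\Sigma^r_{n+1}Y(x)=Y(x)+\Sigma^r_nY(T_Ex)\quad\text{for large }n .
\end{equation}
The identity holds because $Y(x)$ is eventually not among the $r$ largest terms. Preimages of null sets under $T_E:X\to E$ are null. Hence the almost sure asymptotics proved below on $E$ extend to $X$.

We next record some consequences of Definition \ref{def:mix}. By integration over level sets, (M1) extends to products of non-negative $\cA$-measurable functions, and (M2) extends to functions with values in $[0,1]$. Let $W^{(1)},\dots,W^{(p)}$ take values in $[0,1]$ and be measurable with respect to $\sigma$-algebras $\cF_i^j$ whose index intervals are at mutual distance at least $\ell$. If $\psi(\ell)\le1$, induction on $p$ gives
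\begin{equation}\label{eq:prod}
(1-\psi(\ell))^p\prod_i\EE W^{(i)}-p\,\theta(\ell)\le\EE\prod_iW^{(i)}\le(1+\psi(\ell))^p\Big(\prod_i\EE W^{(i)}+p\,\theta(\ell)\Big).
\end{equation}
By Cauchy condensation,
\begin{equation}\label{eq:theta}
\sum_j\theta(\ell_j)<\infty\qquad\text{whenever}\quad\liminf_{j\to\infty}j^{-1}\log\ell_j>0 .
\end{equation}
We shall also use the Kochen--Stone lemma \cite{KoS}: if $\sum\PP(B_j)=\infty$, then
\[
\PP(\limsup_jB_j)\ge\limsup_{n\to\infty}\frac{\big(\sum_{j\le n}\PP(B_j)\big)^2}{\sum_{i,j\le n}\PP(B_i\cap B_j)} .
\]

\subsection{Two concentration estimates}

The bound in the next lemma does not contain $\psi$, and $\theta$ is not multiplied by the number of blocks. Its first step uses products over distinct indices, as in \cite{SSS}. Its second step is a self-improvement in the spirit of the Hoffmann-J\o rgensen inequality.

\begin{lemma}\label{lem:blocks}
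For every $\delta\in(0,1)$ there are $C,\sigma,\ell_0>0$ such that for all $\ell\ge\ell_0$, $k\ge1$ and all $\cF_1^\ell$-measurable $W:E\to[0,1]$,
\[
\PP\Big(\Big|\sum_{i=0}^{k-1}W\circ T_E^{i\ell}-k\,\EE W\Big|>\delta k\Big)\le C\big(e^{-\sigma k}+\theta(\ell)\big).
\]
\end{lemma}

\begin{proof}
We may treat even and odd $i$ separately, and we may replace $W$ by $1-W$. So it suffices to bound
\[
P_k(\delta):=\PP\big(V_1+\dots+V_k>(w+\delta)k\big),\qquad V_i:=W\circ T_E^{2(i-1)\ell},\quad w:=\EE W .
\]
Choose $\ell_0$ with $\psi(\ell_0)\le\delta/4$. All constants below depend only on $\delta$.

\emph{Step 1.} Since $0\le V_i\le1$, the sum of $V_{i_1}\cdots V_{i_p}$ over all ordered $p$-tuples of distinct indices is at least $(\sum_iV_i-p)_+^p$. For integers $0\le p\le\delta k/2$, Markov's inequality and \eqref{eq:prod} therefore give
\[
P_k(\delta)\le\frac{(1+\delta/4)^p\,(w^p+p\,\theta(\ell))}{(w+\delta/2)^p}\le\Big(\frac{1+\delta/4}{1+\delta/2}\Big)^p+\Big(\frac8\delta\Big)^p\theta(\ell).
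\]
Put $\rho:=e^{-k}+\theta(\ell)$. If $\rho<1$, take $p=\lfloor c_1\log(1/\rho)\rfloor$ with $c_1=\min\{\delta/2,\,1/(2\log(8/\delta))\}$. Then $p\le\delta k/2$, the second term is at most $\rho^{1/2}$, and the first is at most a constant times a fixed positive power of $\rho$. Hence there is an integer $q=q(\delta)\ge1$ with
\begin{equation}\label{eq:crude}
P_k(\delta)^q\le C\big(e^{-k}+\theta(\ell)\big).
\end{equation}
This is trivially true also when $\rho\ge1$.

\emph{Step 2.} Let $D=\lceil q/\delta\rceil$. By enlarging $C$ we may assume $k\ge D/\delta$. Split $\{1,\dots,k\}$ into $D$ consecutive groups of $k'=\lfloor k/D\rfloor$ indices and a remainder of fewer than $D$ indices. Call a group bad if the sum of its $V_i$ exceeds $(w+\delta)k'$. If fewer than $q$ groups are bad, then
\[
\sum_iV_i\le(w+\delta)k+qk'+D\le(w+3\delta)k .
\]
Different groups depend on index intervals at distance at least $\ell$. So \eqref{eq:prod} and \eqref{eq:crude} yield
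\[
P_k(3\delta)\le\binom Dq2^q\big(P_{k'}(\delta)^q+q\,\theta(\ell)\big)\le C\big(e^{-k/D}+\theta(\ell)\big).
\]
Replacing $\delta$ by $\delta/3$ completes the proof.
\end{proof}

We combine this with the exponential moment computation behind Bennett's inequality.

\begin{lemma}\label{lem:conc}
For every $\delta\in(0,1)$ there are $C,\sigma,\ell_0>0$ with the following property. Let $U$ be $\cA$-measurable with $0\le U\le u$ and $\EE U>0$, and let $n,k\in\N$ satisfy
\[
\ell:=\lfloor n/k\rfloor\ge\max\{\ell_0,\ \EE U^2/(\EE U)^2\}.
\]
Then for all $\lambda,y>0$,
\[
\PP\big(|\Sigma_nU-n\EE U|>\delta n\EE U+yu\big)\le C\big(e^{-\sigma k}+\theta(\ell)\big)+2^k\exp\Big(-\lambda y+2Kn(e^\lambda-1-\lambda)\frac{\EE U^2}{u^2}\Big).
\]
\end{lemma}

\begin{proof}
Assume first that $n=k\ell$. Cut $\Sigma_nU$ into $k$ consecutive blocks of length $\ell$, and let $Z^{(1)},\dots,Z^{(k)}$ be the block sums divided by $\ell\,\EE U$. They have mean $1$, and by (M1) and the assumption on $\ell$ their second moment is at most $1+K^2$. With $H:=2(1+K^2)/\delta$ it follows that $1-\delta/2\le\EE(Z^{(i)}\wedge H)\le1$. Apply Lemma \ref{lem:blocks} to $W=(Z^{(1)}\wedge H)/H$, with $\delta/(2H)$ in place of $\delta$. Outside a set of probability at most $C(e^{-\sigma k}+\theta(\ell))$ we get
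\[
\Big|\ell\,\EE U\sum_i(Z^{(i)}\wedge H)-n\EE U\Big|\le\delta n\EE U .
\]
Since $H\ge K$, the remaining part of $\Sigma_nU$ satisfies
\[
0\le\ell\,\EE U\sum_i(Z^{(i)}-H)_+\le\max_I\sum_{j\in I}(U_j-K\EE U),
\]
where $I$ runs through the $2^k$ unions of blocks. Put $V=e^{\lambda U/u}-1\ge0$. Expanding the product $\prod_{j\in I}(1+V_j)$ and using (M1), we find
\[
\EE\exp\Big(\frac\lambda u\sum_{j\in I}U_j\Big)\le(1+K\EE V)^{|I|}\le\exp\Big(K|I|\Big(\frac{\lambda\EE U}u+(e^\lambda-1-\lambda)\frac{\EE U^2}{u^2}\Big)\Big).
\]
By Markov's inequality and a union bound, the remaining part exceeds $yu$ with probability at most $2^k\exp(-\lambda y+Kn(e^\lambda-1-\lambda)\EE U^2/u^2)$. This term is needed only for the upper deviation.

For general $n$ use $\Sigma_{k\ell}U\le\Sigma_nU\le\Sigma_{k(\ell+1)}U$ and $k(\ell+1)\le2n$, and apply the special case with $\delta/2$ in place of $\delta$ and with $\ell_0\ge3/\delta$.
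\end{proof}

\subsection{Trimmed sums of the induced map}

In this subsection $Y:E\to[0,\infty)$ is $\cA$-measurable with $\EE Y=\infty$, and we drop the index $Y$ from $L,a,b,\eps$. Since $\eps(t')\le2\eps(t)$ for $t\le t'\le2t$, the quantities
\[
J_p(Y),\qquad\sum_j\eps(2^j)^p,\qquad\int_1^\infty\eps(t)^p\,\frac{dt}t
\]
are finite or infinite together. For the same reason $\eps(2^j)\to0$ implies $\eps(t)\to0$. In that case $L(t)=L(1)\exp\int_1^t\eps(v)\,dv/v$ is slowly varying, and $a$ and $b$ are regularly varying with index $1$.

For $\psi$-mixing processes with $\sum\psi(n)/n<\infty$ the next result is contained in \cite[Theorem 1.1]{AN}.

\begin{proposition}\label{prop:slln}
If $J_{r+1}(Y)<\infty$, then $L$ is slowly varying and $\Sigma^r_nY\sim b(n)$ a.e.
\end{proposition}

\begin{proof}
Slow variation was shown above. Put
\[
\eta(t):=\frac{\EE(Y\wedge t)^2}{tL(t)}=\frac2{tL(t)}\int_0^t\eps(v)L(v)\,dv\le\frac2t\int_0^t\eps(v)\,dv .
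\]
By Jensen's inequality and Fubini's theorem,
\[
\sum_{j\ge1}\eta(2^j)^{r+1}\le2^{r+1}\sum_{j\ge1}2^{-j}\int_0^{2^j}\eps(v)^{r+1}dv\le2^{r+2}\int_0^\infty\frac{\eps(v)^{r+1}}{\max\{1,v\}}\,dv<\infty .
\]
So $\rho_j:=\eta(2^j)+j^{-2}$ satisfies $\sum\rho_j^{r+1}<\infty$.

Fix $\delta\in(0,1/2)$, take $\sigma$ from Lemma \ref{lem:conc}, and put $y=(r+1)(1+1/\sigma)$. For $A\in\N$ and large $j$ we apply that lemma with
\[
u=2^j,\quad U=Y\wedge u,\quad n=\lceil A\,a(u)\rceil,\quad\lambda=\log(1/\rho_j),\quad k=\lceil(r+1)\lambda/\sigma\rceil .
\]
Since $k=O(\log j)$, we have $\ell\ge2^{j/2}$ for large $j$. The hypothesis on $\ell$ holds because $\EE U^2/(\EE U)^2=\eta(u)a(u)$ and $k\rho_j\to0$. Furthermore,
\[
e^{-\sigma k}\le\rho_j^{r+1},\qquad2^ke^{-\lambda y}\le e\,\rho_j^{r+1},\qquad ne^\lambda\frac{\EE U^2}{u^2}=\frac{n\,\eta(u)}{a(u)\rho_j}\le A+1 .
\]
The bound of the lemma is thus $O(\rho_j^{r+1}+\theta(\ell))$, which is summable in $j$ by \eqref{eq:theta}.

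By (M1), the probability that more than $r$ of $Y_1,\dots,Y_n$ exceed $u$ is at most $(Kn\PP(Y>u))^{r+1}=O(\eps(2^j)^{r+1})$, which is summable too. If at most $r$ of them exceed $u$, then
\begin{equation}\label{eq:trunc}
\Sigma_n(Y\wedge u)-ru\le\Sigma_n^rY\le\Sigma_n(Y\wedge u).
\end{equation}
Since $n\EE U\sim A2^j$, the Borel--Cantelli lemma gives, a.e.\ and for all $A\in\N$,
\[
\limsup_{j\to\infty}\Big|\frac{\Sigma^r_{\lceil Aa(2^j)\rceil}Y}{A2^j}-1\Big|\le\delta+\frac{y+r}A .
\]

The number $y$ does not depend on $A$, so we may fix an integer $A_0\ge(y+r)/\delta$. As $a(2t)\le2a(t)$, every large $n$ satisfies $Aa(2^j)\le n<(A+1)a(2^j)$ for some large $j$ and some integer $A\in[A_0,2A_0)$. For each of these finitely many $A$ we have $b(Aa(2^j))\sim A2^j$, and likewise for $A+1$. Both $\Sigma_n^rY$ and $b(n)$ are monotone in $n$, and $1/A\le\delta$. So all limit points of $\Sigma^r_nY/b(n)$ lie between $(1-2\delta)/(1+\delta)$ and $(1+2\delta)(1+\delta)$. Let $\delta\to0$ along a sequence.
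\end{proof}

For the converse we need $r+1$ large values to occur while the remaining sum stays moderate.

\begin{lemma}\label{lem:div}
Let $n_j\in\N$ and $t_j>0$ tend to infinity, with $p_j:=n_j\PP(Y>t_j)\le1$ for large $j$. Assume either that $\limsup p_j>0$, or that $\sum p_j^{r+1}=\infty$ and $n_{j+1}\ge\frac32n_j$ for large $j$. Then there are $H>0$ and a set of positive measure on which, for infinitely many $j$, there is $i\le n_j$ with $Y_i>t_j$ and
\[
\Sigma_i^rY-\Sigma^r_{i-1}Y>t_j,\qquad\Sigma^r_{i-1}Y\le H\,(t_j+n_jL(t_j)).
\]
\end{lemma}

\begin{proof}
Let $j$ be large. Inside $(\frac23n_j,n_j]$ choose $r+1$ intervals of $\ell_j=\lfloor n_j/(6r+6)\rfloor$ integers each, separated by gaps of length $\ell_j$. For each interval count the indices $k$ in it with $Y_k>t_j$, and let $Q_j$ be the product of the $r+1$ counts.

Each count has mean $\Lambda=\ell_j\PP(Y>t_j)\le1$ and second moment at most $\Lambda+K^2\Lambda^2$. By the Cauchy--Schwarz inequality it is positive with probability at least $\Lambda/(1+K^2)$. Hence \eqref{eq:prod} gives a constant $c_0>0$ with
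\[
\PP(Q_j\ge1)\ge2c_0\,p_j^{r+1}-(r+1)\theta(\ell_j).
\]
Expand $Q_j$ as a sum of products of $r+1$ indicators, and multiply one such product by $\Sigma_{n_j}(Y\wedge t_j)$. We bound by $t_j$ the $r+1$ summands whose index already occurs in the product, and apply (M1). This gives
\[
\EE\big(Q_j\,\Sigma_{n_j}(Y\wedge t_j)\big)\le Cp_j^{r+1}(t_j+n_jL(t_j)).
\]
With $H=C/c_0$, Markov's inequality shows that
\[
B_j:=\big\{Q_j\ge1,\ \Sigma_{n_j}(Y\wedge t_j)\le H(t_j+n_jL(t_j))\big\}\quad\text{satisfies}\quad\PP(B_j)\ge c_0\,p_j^{r+1}-(r+1)\theta(\ell_j).
\]

Under the first assumption, $\PP(\limsup B_j)\ge\limsup\PP(B_j)>0$. Under the second, $\sum\theta(\ell_j)<\infty$, and different $Q_j$ involve disjoint sets of indices. So (M1) gives
\[
\PP(B_j)\le\EE Q_j\le Cp_j^{r+1},\qquad\PP(B_j\cap B_{j'})\le\EE(Q_jQ_{j'})\le C(p_jp_{j'})^{r+1}\quad(j\ne j'),
\]
and the Kochen--Stone lemma again yields $\PP(\limsup B_j)>0$.

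On $B_j$ let $i$ be the $(r+1)$-th index with $Y_i>t_j$. Then $\Sigma^r_{i-1}Y$ is the sum of those $Y_k\le t_j$ with $k<i$, so it is at most $\Sigma_{n_j}(Y\wedge t_j)$. The sum $\Sigma^r_iY$ has exactly one further term, which exceeds $t_j$.
\end{proof}

The second assertion below is a dependent counterpart of results of Kesten and Maller \cite{KM} on ratios of trimmed sums and order statistics.

\begin{proposition}\label{prop:div}
If $J_{r+1}(Y)=\infty$, then on a set of positive measure
\[
\Sigma^r_{\lfloor a(2^j)/2\rfloor}Y>2^j\ \text{ for infinitely many }j,\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{\Sigma^r_{n+1}Y}{\Sigma^r_nY}>1 .
\]
\end{proposition}

\begin{proof}
Take $t_j=2^j$ and $n_j=\lfloor a(2^j)/2\rfloor$. Then $p_j\sim\eps(2^j)/2$, so $\sum p_j^{r+1}=\infty$. If $p_j\to0$, then $L$ is slowly varying and $n_{j+1}/n_j\to2$. Thus Lemma \ref{lem:div} applies in every case, and the first assertion follows. Since $n_jL(t_j)\le t_j$, the indices $i$ given by the lemma satisfy $\Sigma_i^rY>(1+\frac1{2H})\Sigma_{i-1}^rY$. They tend to infinity because $Y_i>t_j$.
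\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $\nu(N)=\nu_r(N,x)$. By \eqref{eq:reduce} and \eqref{eq:shift}, statement \eqref{eq:a} is equivalent to
\begin{equation}\label{eq:a2}
\Sigma^s_{\nu(N)}g\sim d_N\quad\text{a.e.}
\end{equation}

\emph{Sufficiency in (a).} Assume \eqref{eq:J}. We have $\tau^r_{\nu-1}<N\le\tau^r_\nu$, so Proposition \ref{prop:slln} for $\varphi$ gives $\beta(\nu(N))\sim N$, that is, $\nu(N)\sim\alpha(N)$. The same proposition for $g$ and the regular variation of $b_g$ give \eqref{eq:a2} with $d_N=b_g(\alpha(N))$.

\emph{Necessity in (a).} Assume \eqref{eq:a2}, so that $d_N\to\infty$. Choose $x\in T^{-1}E$ such that \eqref{eq:a2} holds at $x$ and at $Tx=T_Ex$, and such that \eqref{eq:shift} holds at $x$ for $\varphi$ and $g$. As $\varphi(x)=1$, for large $N$ we have $\nu_r(N+1,x)=1+\nu_r(N,Tx)$, and therefore
\[
\Sigma^s_{\nu_r(N+1,x)}g(x)=g(x)+\Sigma^s_{\nu_r(N,Tx)}g(Tx).
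\]
Hence $d_{N+1}\sim d_N$. Now evaluate \eqref{eq:a2} at $N=\tau^r_n$ and $N=\tau^r_n+1$. By \eqref{eq:step} we obtain $\Sigma^s_{n+1}g\sim\Sigma^s_ng$ a.e. Proposition \ref{prop:div} then shows that $J_{s+1}(g)<\infty$.

By Proposition \ref{prop:slln} it follows that $b_g(\nu(N))\sim d_N$. So $\nu(N)$ is a.e.\ asymptotic to the deterministic sequence $a_g(d_N)$. If $\nu(N)\le n$, then $\Sigma_n(\varphi\wedge N)\ge N$. Markov's inequality therefore gives
\[
\PP\big(\nu(N)\le\tfrac34\alpha(N)\big)\le\tfrac34\qquad\text{for all }N .
\]
This forces $\liminf a_g(d_N)/\alpha(N)\ge3/4$, and so $\liminf\nu(N)/\alpha(N)\ge3/4$ a.e. If $J_{r+1}(\varphi)$ were infinite, Proposition \ref{prop:div} would give $\nu(2^j)\le\alpha(2^j)/2$ infinitely often on a set of positive measure. Hence $J_{r+1}(\varphi)<\infty$.

\emph{Proof of (b).} Statement \eqref{eq:b} is \eqref{eq:a} with $d_N=\kappa N$. By (a), it holds if and only if \eqref{eq:J} holds and $b_g(\alpha(N))\sim\kappa N$. Under \eqref{eq:J}, $a_g$ and $b_g$ are regularly varying with index $1$. So the last relation is equivalent to $\alpha(N)\sim\kappa\,a_g(N)$, that is, to $L_g(N)\sim\kappa\,w_N(E)$.

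\emph{Proof of (c).} For large $N$, the numerator in \eqref{eq:c} exceeds that in \eqref{eq:b} by $\min\{M_\nu g,\,c\,m_1\}$. We have $M_{\nu-1}\varphi\le m_1\le M_\nu\varphi$ and $N\sim\beta(\nu)\sim\beta(\nu-1)$, and $\nu(N)$ takes all large integer values. As $c>0$, \eqref{eq:c} is therefore equivalent to
\begin{equation}\label{eq:min}
\min\{M_ng,M_n\varphi\}=\max_{i,k\le n}\,(g_i\wedge\varphi_k)=o(\beta(n))\quad\text{a.e.}
\end{equation}

We first show that the pairs with $i\ne k$ are negligible. Let $A\in\N$. By (M1) and $L_g\sim\kappa L_\varphi$, the probability that $g_i\wedge\varphi_k>2^j$ for some distinct $i,k\le A\alpha(2^j)$ is at most
\[
K^2A^2\alpha(2^j)^2\,\PP(g>2^j)\,\PP(\varphi>2^j)=O\big(\eps_g(2^j)\,\eps_\varphi(2^j)\big).
\]
This is summable by \eqref{eq:J} and the Cauchy--Schwarz inequality. So a.e., for large $j$ and $A\alpha(2^{j-1})<n\le A\alpha(2^j)$, the maximum over distinct $i,k\le n$ is at most $2^j\le(2/A+o(1))\beta(n)$. Since $A$ is arbitrary, this maximum is $o(\beta(n))$.

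It remains to consider $i=k$. Put $Z:=\alpha(\max\{1,g\wedge\varphi\})$. By regular variation, \eqref{eq:min} is now equivalent to $M_nZ=o(n)$ a.e., and hence to $Z_n=o(n)$ a.e. If $\EE Z<\infty$, this holds by the Borel--Cantelli lemma. If $\EE Z=\infty$, then $\sum\PP(Z_n>n)=\infty$, and (M1) and the Kochen--Stone lemma show that $Z_n>n$ infinitely often with positive probability. Finally,
\[
\EE Z=\alpha(1)+\int_1^\infty\frac{1-\eps_\varphi(t)}{L_\varphi(t)}\,\PP(g>t,\ \varphi>t)\,dt .
\]
Since $\eps_\varphi(t)\to0$, this is finite exactly when \eqref{eq:joint} holds. \qed

\subsection{Proof of Theorem \ref{thm:inter}}

Put $u_N:=N/r_N$ and $e_N:=N/L_\varphi(u_N)$. Then $u_N\to\infty$ and $\alpha(N)\le e_N=o(N)$. Let $Y\in\{\varphi,g\}$, and put $\kappa_\varphi:=1$ and $\kappa_g:=\kappa$. We claim that a.e., for all $v,z>0$,
\begin{equation}\label{eq:claim}
\lim_{N\to\infty}\frac1N\,\Sigma_{\lfloor ve_N\rfloor}(Y\wedge zu_N)=\kappa_Y\,v\,z^{1-\gamma}.
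\end{equation}
By regular variation, the expectations converge to the right-hand side.

Fix $q>1$, and let $N_1<N_2<\dots$ be the integers at which $\lfloor\log_qN\rfloor+\lfloor\log_qr_N\rfloor$ increases. Since $r_N=o(N)$, we have $j\le2\log_qN_j+O(1)$. Fix $v,z>0$ and $\delta\in(0,1)$. For $N=N_j$ we apply Lemma \ref{lem:conc} with
\[
u=zu_N,\quad U=Y\wedge u,\quad n=\lfloor ve_N\rfloor,\quad k=\lceil2\sigma^{-1}\log j\rceil,\quad\lambda=\frac\delta{4K},\quad y=\delta\Lambda,
\]
where $\Lambda:=n\EE U/u$. We have $\Lambda\asymp r_N$ and $k=O(\log\log N)$, so $k=o(\Lambda)$. From $\EE U^2\le u\EE U$ we get $\EE U^2/(\EE U)^2\le n/\Lambda$ and $n\EE U^2/u^2\le\Lambda$. As $\alpha$ is regularly varying with index $\gamma$, we also have $\ell\ge N_j^{\gamma/2}$ for large $j$. So the lemma applies, and with $e^\lambda-1-\lambda\le\lambda^2$ it gives
\[
\PP\big(|\Sigma_nU-n\EE U|>2\delta n\EE U\big)\le C\big(j^{-2}+\theta(\ell)\big)+2^ke^{-\delta^2\Lambda/(8K)} .
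\]
The last term is eventually below $j^{-2}$, so the bound is summable by \eqref{eq:theta}. Thus a.e., \eqref{eq:claim} holds along $(N_j)$ for all rational $v,z>0$.

For $N_j\le N<N_{j+1}$ the ratios $N/N_j$, $u_N/u_{N_j}$ and $e_N/e_{N_j}$ lie in $[q^{-2},q^2]$, because $L_\varphi(t)\le L_\varphi(qt)\le qL_\varphi(t)$. The sum $\Sigma_n(Y\wedge u)$ is monotone in $n$ and $u$. Letting $q\downarrow1$ along a sequence proves \eqref{eq:claim} on $E$. It follows on $X$ by passing from $x$ to $T_Ex$.

Next we use the identity
\[
\Sigma_n^rY=\sup_{t>0}\big(\Sigma_n(Y\wedge t)-rt\big).
\]
Here ``$\ge$'' is clear. Equality is attained when $t$ is the $(r+1)$-th largest term, or in the limit $t\downarrow0$ if at most $r$ terms are positive. Hence
\[
\frac1N\Sigma^{r_N}_{\lfloor ve_N\rfloor}Y=\sup_{z>0}h_N(z),\qquad h_N(z):=\frac1N\Sigma_{\lfloor ve_N\rfloor}(Y\wedge zu_N)-z .
\]
By \eqref{eq:claim}, $h_N(z)\to h(z):=\kappa_Yvz^{1-\gamma}-z$ for all $z>0$. The suprema converge as well. To see this, choose $z_1$ with $h(z_1)<0$. As $h_N$ is concave and $h_N(0)=0$, it is eventually negative on $[z_1,\infty)$. As $h_N(z)+z$ is non-decreasing, for every $D\in\N$ the supremum of $h_N$ on $(0,z_1]$ exceeds its maximum on $\{z_1/D,2z_1/D,\dots,z_1\}$ by at most $z_1/D$. Computing $\sup h$, we obtain a.e., for all $v>0$,
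\[
\lim_{N\to\infty}\frac1N\Sigma^{r_N}_{\lfloor ve_N\rfloor}Y=(\kappa_Y\Gamma v)^{1/\gamma},\qquad\Gamma:=\gamma^\gamma(1-\gamma)^{1-\gamma}.
\]

For $Y=\varphi$ this shows that $\nu:=\nu_{r_N}(N)\sim e_N/\Gamma$. For $Y=g$, monotonicity in the number of terms then gives $\Sigma_\nu^{r_N}g\sim\kappa^{1/\gamma}N$. Since $\nu+r_N=o(N)$, \eqref{eq:inter} follows from \eqref{eq:reduce}. By Lemma \ref{lem:dual}, $S_{N+m}\one_E$ equals $\nu$ or $\nu-1$. So \eqref{eq:interL1} follows from Hopf's ratio ergodic theorem. \qed

\section{Proofs for the applications}\label{sec:proofs-ex}

\subsection{Proofs for the continued fraction algorithms}

For both algorithms $T_E$ is a uniformly expanding map with full branches and bounded distortion, and $\varphi$ and $g$ are constant on its branches. The partition into branches is therefore $\psi$-mixing with $\psi(1)<\infty$ and with exponential rate; see \cite[Chapter 4]{Aa} and \cite[Section 5]{BS2}. For such a process, Shao's maximal inequality for $\rho$-mixing sequences \cite{Sh} gives, for $p\ge2$ and bounded $\cA$-measurable $U\ge0$,
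\begin{equation}\label{eq:shao}
\EE\max_{i\le n}|\Sigma_iU-i\,\EE U|^p\le C_p\big((n\EE U^2)^{p/2}+n\EE U^p\big),
\end{equation}
with $C_p$ independent of $n$ and $U$.

The probability $\PP(\varphi>n)$ equals the measure of the set of points whose first visit to $E$ is at time $n$. This set is the interval $(\frac1{n+2},\frac1{n+1})$ for the backward algorithm and $(\frac n{n+1},\frac{n+1}{n+2})$ for the even-integer algorithm \cite[Section 5]{BS2}. In the first case we get
\begin{equation}\label{eq:bcf}
\PP(\varphi>n)=\log_2\frac{n+2}{n+1},\qquad\PP(g>n)=\log_2\frac n{n-1}\qquad(n\ge2).
\end{equation}
In the second case $|g(x)-1/x|\le1$, and we get
\begin{equation}\label{eq:ecf}
\PP(\varphi>n)=\log_3\frac{2n+3}{2n+1}=\frac1{n\log3}+O(n^{-2}),\qquad\PP(g>n)=\frac2{n\log3}+O(n^{-2}).
\end{equation}
Put $B=1/\log2$ or $B=1/\log3$ respectively, and again $\kappa_\varphi=1$, $\kappa_g=\kappa$. Then for $Y\in\{\varphi,g\}$ we have $\PP(Y>t)\asymp1/t$ and $L_Y(t)=\kappa_YB\log t+O(1)$.

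\begin{proof}[Proof of Theorem \ref{thm:cf}]
Fix $\frac1{r+1}<\xi'<\xi<1$, and put $t_j=2^jj^{\xi'}$ and $U=Y\wedge t_j$. By (M1), more than $r$ of $Y_1,\dots,Y_{2^j}$ exceed $t_j$ with probability $O(j^{-(r+1)\xi'})$, which is summable. We have $\EE U^p=O(t_j^{p-1})$ for $p\ge2$, so \eqref{eq:shao} gives
\[
\PP\Big(\max_{n\le2^j}|\Sigma_nU-n\EE U|>2^jj^\xi\Big)=O\big(j^{-p(\xi-\xi')}\big).
\]
This is summable for large $p$. Using \eqref{eq:trunc} for $2^{j-1}<n\le2^j$, we conclude that a.e.
\[
\Sigma^r_nY=\kappa_YB\,n\log n+O\big(n(\log n)^\xi\big).
\]
(For estimates of this type see also \cite{Ha}.) With $Y=\varphi$ this gives $N=B\nu\log\nu+O(\nu(\log\nu)^\xi)$, and so $\nu\asymp N/\log N$. By \eqref{eq:reduce},
\begin{equation}\label{eq:Delta}
N\Delta_N=\Sigma^r_\nu g-\kappa N+O(\nu).
\end{equation}
With $Y=g$ we now obtain $\Delta_N=O((\log N)^{\xi-1})$. Letting $\xi\downarrow\frac1{r+1}$ along a sequence proves the first assertion.

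For the second, apply Lemma \ref{lem:div} to $g$ with $n_j=2^j$ and $t_j=2^jj^{1/(r+1)}$, for which $p_j^{r+1}\asymp1/j$. It shows that
\[
\limsup_{n\to\infty}\frac{\Sigma^r_{n+1}g-\Sigma^r_ng}{n(\log n)^{1/(r+1)}}>0
\]
on a set of positive measure. By \eqref{eq:shift} the left-hand side is $T_E$-invariant, so the inequality holds a.e. For $N=\tau_n^r\asymp n\log n$, \eqref{eq:step} and \eqref{eq:Delta} give
\[
(N+1)\Delta_{N+1}-N\Delta_N=\Sigma^r_{n+1}g-\Sigma^r_ng+O(n).
\]
This is incompatible with $\Delta_N=o((\log N)^{-r/(r+1)})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:digits}]
The function $g_{\cD}$ vanishes outside $E$. By \eqref{eq:bcf}, $\PP(g=d)=1/(d^2\log2)+O(d^{-3})$. Hence
\[
L_{g_{\cD}}(n)=\frac1{\log2}\sum_{d\in\cD,\ d\le n}\frac1d+O(1),\qquad w_n(E)=\log_2(n+1).
\]
So $L_{g_{\cD}}(n)\sim\kappa w_n(E)$ if and only if $\cD$ has logarithmic density $\kappa$. In that case $\eps_\varphi(n)$ and $\eps_{g_{\cD}}(n)$ are $O(1/\log n)$, so \eqref{eq:J} holds with $r=s=1$. The statement follows from Theorem \ref{thm:main}(b).
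\end{proof}

\subsection{Proof for the non-Markov interval maps}

\begin{proof}[Proof of Proposition \ref{prop:afu}]
Let $h$ be the density of $\PP$, let $\cL$ be the transfer operator of $T_E$ with respect to Lebesgue measure, and let $\|\cdot\|$ be the bounded variation norm. We write $|B|$ for the Lebesgue measure of $B$.

The inverse branch $v_P:T_EP\to P$ satisfies $|v_P''|\le C|v_P'|$. Since there are only finitely many images, the supremum and the variation of $|v_P'|$ are at most $C|P|$. In particular $T_E$ satisfies the hypotheses of Rychlik \cite{Ry}. As $T_E$ is mixing, his results (see also \cite{AN2}) give $C>0$ and $\rho<1$ such that
\begin{equation}\label{eq:ry}
\Big\|\cL^nf-h\int f\,dx\Big\|\le C\rho^n\|f\|,\qquad\sum_{Q}\|\cL^n(\one_Qf)\|\le C\|f\|
\end{equation}
for all $n$ and all $f$ of bounded variation, where $Q$ runs through the cylinders of order $n$.

From $\cL(\one_Pf)=\one_{T_EP}\,|v_P'|\,f\circ v_P$ we get $\|\cL(\one_Pf)\|\le C|P|\,\|f\|$. Sum this over the atoms $P$ of a $\cP$-measurable set $B$, and use $\sup_n\|\cL^n\|<\infty$ and $\inf h>0$. This gives
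\[
\|\cL^n(\one_Bf)\|\le C\,\PP(B)\,\|f\|\qquad\text{for all }n\ge1 .
\]
Iterating this estimate, starting from $f=h$, proves (M1).

If $A\in\cF_1^j$, then $f=\cL^j(\one_Ah)$ has integral $\PP(A)$, and $\|f\|\le C$ by \eqref{eq:ry}. Every $B\in\cF^\infty_{j+n}$ has the form $T_E^{-(j+n-1)}B'$. So \eqref{eq:ry} yields
\[
\PP(A\cap B)=\int_{B'}\cL^{n-1}f\,dx=\PP(A)\PP(B)+O(\rho^n),
\]
uniformly in $j$, $A$ and $B$. This is (M2) with $\psi=0$.
\end{proof}

\end{document}
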